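\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{examp}[thm]{Example}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Saddle surfaces in Banach and Busemann spaces]{Majorization and Cut Points for Saddle Surfaces\\ in Banach and Busemann Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp majorization theorem is proved for continuous saddle discs in spaces with convex distance function, among them all Banach spaces and all CAT(0) spaces. Namely, a light saddle disc with rectifiable boundary is, in its intrinsic metric, a distance-nonincreasing image of a generalized hemisphere. It follows that the disc has no cut points, embeds isometrically in $L^1$, satisfies a sharp isoperimetric inequality, and has a Lipschitz parametrization with a universal constant.
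\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Busemann spaces are geodesic spaces in which the distance between two geodesics is a convex function. We use the term in a wide sense, asking for convexity only along a chosen family of geodesics (see \S\ref{sec:lemmas} and \cite{DL}). The class then contains all Banach spaces, with no smoothness or strict convexity of the norm, and all CAT(0) spaces.

The Gauss Equation tells how much of the ambient geometry passes to the intrinsic metric of a subspace. In spaces of curvature bounded above, Alexander and Bishop \cite{AB} proved a sharp version for subspaces of bounded extrinsic curvature, and pointed to the corresponding problem for saddle surfaces. These have no regularity to begin with, and it is not evident that their points can be joined by curves of finite length. Shefel showed that saddle discs in the plane and saddle graphs in $\R^3$ are CAT(0) \cite{S1,S2}. Kalikakis defined saddle surfaces in metric spaces, and obtained an isoperimetric inequality in constant curvature \cite{K}. Upper curvature bounds are inherited by metric-minimizing discs \cite{PS1,LW}, but a saddle disc need not be metric-minimizing even locally \cite{Ko}.

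In Busemann spaces no curvature bound can be inherited. Burago and Ivanov showed that every Finsler surface is locally isometric to a saddle surface in a $4$-dimensional normed space \cite{BI}. They also found a global property that survives: on a smooth saddle surface in a finite-dimensional space with smooth, quadratically convex norm, geodesics have no conjugate points. In this paper we find the comparison theorem behind that property, and prove it with no smoothness of the surface and no linear structure on the ambient space.

Let $D$ be the closed unit disc. A continuous map $f:D\to M$ is a \emph{saddle disc} if, for every closed convex set $C\subset M$, each component of $D\setminus f^{-1}(C)$ meets $\partial D$. In a Banach space this says that no hyperplane cuts off a hat. The disc is \emph{light} if $f$ is constant on no nontrivial continuum. We write $X_f$ for $D$ with the intrinsic metric $d_f$, the infimum of the lengths of $f\circ\gamma$ over paths $\gamma$ in $D$ with given endpoints.

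Let us call $(D,\delta)$ a \emph{hemisphere} if $\delta$ is a geodesic metric inducing the usual topology, $\delta$ is the arc distance on $\partial D$, and
\begin{equation}\label{eq:hemi}
\delta(\theta,x)+\delta(x,-\theta)=\pi\qquad(\theta\in\partial D,\ x\in D).
\end{equation}
The round hemisphere, identified with $D$ by vertical projection, is one example.

\begin{thm}[Majorization]\label{thm:maj}
Suppose $f$ is a light saddle disc in a Busemann space, and its boundary curve has length $2\pi$ and is parametrized by arclength. Then there are a hemisphere $\Sigma$ and a distance-nonincreasing map $\phi$ of $\Sigma$ onto $X_f$ which is the identity on $\partial D$ and has connected fibers.
\end{thm}

\begin{rem}
Any finite boundary length reduces to $2\pi$ by scaling. Reshetnyak majorized closed curves in CAT(0) spaces by convex plane regions \cite{R}, and Creutz majorized closed curves in Banach spaces by the round hemisphere \cite{C}. Those theorems produce \emph{some} filling of a curve. In Theorem \ref{thm:maj} the filling is prescribed, and is only assumed continuous.
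\end{rem}

The main application is to the geodesics of $X_f$.

\begin{thm}\label{thm:cut}
Let $f$ be a light saddle disc with rectifiable boundary in a Busemann space. Then $X_f$ is a geodesic space homeomorphic to $D$, and:
\begin{enumerate}
\item[1.] $X_f$ has no cut points, in the sense that every minimizing geodesic is part of a minimizing geodesic with both ends on $\partial D$.
\item[2.] $X_f$ embeds isometrically in $L^1(\partial D)$.
\end{enumerate}
\end{thm}

On a smooth Finsler surface geodesics do not branch, so Part 1 says that all geodesics in the interior of the disc minimize. This is the theorem of \cite{BI} for discs. Part 2 holds even though every metric space embeds isometrically in some admissible ambient space. For surfaces that are themselves Busemann convex, an isometric embedding in $L^1$ was found in \cite{CCN}.

A second application is to regularity and area. The constants depend neither on the space nor on its dimension.

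\begin{thm}\label{thm:lip}
In Theorem \ref{thm:maj}, $\phi$ may be chosen so that the following hold.
\begin{enumerate}
\item[1.] The map $h=f\circ\phi$ is $34$-Lipschitz on the round hemisphere, and its graph $x\mapsto(x,h(x))$ is a saddle disc in $\R^2\times M$, where $M$ is the ambient space.
\item[2.] The Holmes--Thompson area of $X_f$ is at most $2\pi$. Thus a light saddle disc with boundary length $L$ has area at most $L^2/2\pi$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:maj} and the area bound are sharp, as the next example shows (see \S\ref{sec:area}).

\begin{examp}\label{ex:round}
The round hemisphere is isometric to a saddle disc in the Banach space $C(\partial D)$.
\end{examp}

In particular, geodesics of $X_f$ need not be unique. We do not decide whether strict convexity of the ambient space makes them so, and our methods are confined to surfaces.

\section{Outline of paper}
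\label{sec:outline}

A smooth, strictly saddle surface in a normed space satisfies an elliptic equation. By the Rad\'o--Kneser--Choquet principle, two solutions of that equation whose boundary values trace a convex curve serve as global coordinates. We recover this structure from the maximum principle for convex functions alone. The proof of Theorem \ref{thm:maj} has four steps.

\begin{enumerate}
\item[\textbf{Step 1.}] A continuous function on $\partial D$ has extensions that can be adjoined to $f$ as a new coordinate, creating only arbitrarily small hats.
\item[\textbf{Step 2.}] If two adjoined coordinates trace a strictly convex curve on $\partial D$, then in the limit the surface is a continuous graph over them.
\item[\textbf{Step 3.}] After passing to a reparametrization $h=f\circ\phi$, there is a linear extension operator $H$, which plays the role of the Poisson integral.
\item[\textbf{Step 4.}] Let $U_\theta$ be the extension by $H$ of the arc distance from $\theta\in\partial D$. Then $\delta(x,x')=\max_\theta|U_\theta(x)-U_\theta(x')|$ is the metric of a hemisphere, and $h$ is distance-nonincreasing for it.
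\end{enumerate}

Steps 2 and 4 both estimate the distance between two points of the surface. A saddle surface satisfies a maximum principle in each point separately, and this is not enough. What makes the argument work is a joint maximum principle for pairs of points having one coordinate in common (Lemma \ref{lem:sync}). Over a plane, such a pair has only one coordinate left in which to separate, so its separation is locally an affine function. The lemma replaces the subharmonicity of the distance between two harmonic maps, used in \cite{KS}.

It remains to control pairs with one point on the boundary. For round coordinates this gives only a H\"older estimate. In Step 4 we use an exponentially flat lens instead, rotated until the two given points are at the same height.

Theorem \ref{thm:cut} is deduced in \S\ref{sec:cut}, and Theorem \ref{thm:lip} in \S\ref{sec:area}.

\section{Maximum Principle Lemmas}
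\label{sec:lemmas}

Distance is written $|yy'|$. A \emph{Busemann space} is here a complete metric space $M$ in which each ordered pair of points is joined by a chosen constant speed minimizing geodesic, called a \emph{segment}, subject to two conditions. First, every affine reparametrization of part of a segment is a segment. Second, $t\mapsto|\sigma(t)\sigma'(t)|$ is convex for any two segments $\sigma,\sigma':[0,1]\to M$.

Convexity of sets and functions refers to segments, and $\Conv$ denotes the closed convex hull. The distance to a convex set is a convex function. Products are given the $\ell^2$ metric and are again Busemann spaces. We set $N=\R^2\times M$, and write its points as $P=(x,y)$.

The first lemma is topological.

\begin{lem}[Rotation Lemma]\label{lem:rot}
Let $\Omega$ be a compact convex plane domain. Suppose that continuous functions $\lambda_t:\Omega\to\R$ and points $a_t,b_t\in\Omega$, $z_t,z'_t\in\partial\Omega$ depend continuously on $t\in S^1$. Suppose that for each $t$ a path in $\{\lambda_t>0\}$ joins $a_t$ to $z_t$, and a path in $\{\lambda_t<0\}$ joins $b_t$ to $z'_t$. Then the loops $a-b$ and $z-z'$ have the same winding number about $0$.
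\end{lem}

\begin{proof}
Fix $t$, and let $\alpha,\beta$ be such paths. The map $\alpha(s)-\beta(s')$ does not vanish on $[0,1]^2$. Let $\Theta_t$ be the change of its argument from $(0,0)$ to $(1,1)$. If we move along $\beta$ first, then the contribution of $\alpha$ is the change of argument of $\alpha-z'_t$. This depends only on the endpoints of $\alpha$, since $\Omega\setminus\{z'_t\}$ is simply connected. So $\Theta_t$ is independent of $\alpha$, and likewise of $\beta$. The same paths, with small changes at their ends, serve for nearby $t$. Thus $\Theta$ is a continuous real function on $S^1$, and it represents $\arg(z-z')-\arg(a-b)$.
\end{proof}

Next is a version of Perron's method in which errors do not accumulate. Consider a finite connected graph with a nonempty set of boundary vertices. Call a function $v$ on the vertices \emph{$\eta$-peakless} if each vertex $x$ is joined to the boundary by an edge path on which $v\ge v(x)-\eta$.

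\begin{lem}\label{lem:perron}
Let $\mathcal C$ be a family of functions that contains $0$ and is closed under adding constants. Suppose $c+c'$ is $\eta$-peakless for all $c,c'\in\mathcal C$. Then any boundary values $u_0$ have an extension $u$ such that $c+u$ and $c-u$ are $\eta$-peakless for all $c\in\mathcal C$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of functions $u$ such that $u\le u_0$ on the boundary and every $c+u$ is $\eta$-peakless. It contains the constant $\min u_0$, is bounded above by $\max u_0+\eta$, and is closed under maxima and limits. So it has a largest element $u$. Raising a boundary value keeps a function peakless, so $u=u_0$ on the boundary.

Suppose $c-u$ fails to be $\eta$-peakless at $x$. The component $U$ of $x$ in the set $\{c-u\ge(c-u)(x)-\eta\}$ then contains no boundary vertex. Adding a constant to $c$, we may arrange that $c(x)>u(x)$, while $u>c+\eta$ at all vertices outside $U$ and adjacent to it. Put $u'=\max(u,c)$ on $U$ and $u'=u$ elsewhere. We show $u'\in\mathcal S$, contradicting maximality.

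Let $c'\in\mathcal C$ and let $y$ be a vertex. If $u'(y)=u(y)$, use the path from $y$ for $c'+u$. Otherwise $u'(y)=c(y)$, and we follow the path for $c'+c$ to its first vertex $z\notin U$. Before $z$ we have $c'+u'\ge c'+c\ge(c'+u')(y)-\eta$. At $z$,
$$(c'+u)(z)>(c'+c)(z)+\eta\ge(c'+u')(y).$$
So we may continue along the path from $z$ for $c'+u$.
\end{proof}

To make maxima strict we use a standard differentiability argument.

\begin{lem}\label{lem:expose}
Let $\Phi$ be continuous on a nonempty compact subset $S$ of a Busemann space, and $\epsilon>0$. There is a convex Lipschitz function $\psi$, with $0\le\psi\le\epsilon$ on $S$, such that $\Phi+\psi$ has a unique maximum point on $S$.
\end{lem}

\begin{proof}
Take a dense sequence $q_j$ in $S$. Let $\psi_a(q)=\sum a_j|q_jq|$, where $0\le a_j\le2^{-j}\epsilon'$ and $\epsilon'$ is small. The function $m(a)=\max_S(\Phi+\psi_a)$ is continuous, and convex in each $a_j$. By Fubini's theorem for the product measure, there is an $a$ at which all the two-sided partial derivatives of $m$ exist. Any maximum point $q$ for this $a$ satisfies $|q_jq|=\partial m/\partial a_j$ for all $j$, and these numbers determine $q$.
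\end{proof}

Say that a compact set $A\subset N$ is \emph{saddle in} an open set $O$ if
$$A\cap G\subset\Conv(A\cap\partial G)$$
for every open set $G$ with $\overline G\subset O$.

\begin{lem}[Synchronization Lemma]\label{lem:sync}
Let $A,A'\subset N$ be saddle in neighborhoods of $P_0\in A$ and $P'_0\in A'$ respectively. Let $t$ be a nonzero linear function of $x$, with $t(P_0)=t(P'_0)$, and let $W$ be a convex Lipschitz function on $N\times N$. Then $(P_0,P'_0)$ is not a strict local maximum of $W$ on
$$\{(P,P')\in A\times A':t(P)=t(P')\}.$$
\end{lem}

\begin{proof}
Suppose it is, with $W(P_0,P'_0)=0$. Choose open balls $B,B'$ about $P_0,P'_0$, with closures in the given neighborhoods, so that $W<0$ at all other pairs of the displayed set in $\overline B\times\overline{B'}$. After shrinking $B$, compactness of $A'$ gives $\eta>0$ such that $W(P,P')\le-\eta$ whenever $P\in B$, $P'\in A'\cap\partial B'$ and $t(P)=t(P')$. For $P\in B$, not necessarily in $A$, define
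$$V(P)=\max\bigl(\{-\eta\}\cup\{W(P,P'):P'\in A'\cap\overline{B'},\ t(P')=t(P)\}\bigr).$$

We claim that $V$ is convex. Let $\sigma$ be a segment in $B$. If $t$ is constant on $\sigma$, then $V\circ\sigma$ is a supremum of convex functions. Otherwise parametrize $\sigma$ by $t\in[t_0,t_1]$. Let $l$ be the affine function of $t$ that agrees with $V\circ\sigma$ at both ends, so that $l\ge-\eta$. The map $P'\mapsto(\sigma(t(P')),P')$ takes segments to segments. Therefore
$$w(P')=W(\sigma(t(P')),P')-l(t(P'))$$
is convex and continuous on the slab $t_0\le t\le t_1$. At points of $A'\cap\overline{B'}$ in this slab, we have $w\le0$ if $t=t_0$, if $t=t_1$, or if the point lies on $\partial B'$. The saddle property for $G=B'\cap\{t_0<t<t_1\}$ gives $w\le0$ at the remaining points. Hence $V\circ\sigma\le l$, as claimed.

Now $V$ is bounded, uniformly Lipschitz on the level sets of $t$, and convex along lines parallel to $\R^2$. So it is continuous. Also $V(P_0)=0$, and $V<0$ elsewhere on $A\cap B$. If $B_1$ is a smaller ball about $P_0$, then $A\cap\partial B_1$ lies in a closed convex set $\{P\in\overline{B_1}:V(P)\le-\eta'\}$ with $\eta'>0$. This set misses $P_0$, contrary to the saddle property of $A$.
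\end{proof}

\section{Proof of Theorem \ref{thm:maj} (Majorization)}
\label{sec:proof}

\subsection{Step 1: Adjoining coordinates}

Let $f_k:D\to M$ be continuous maps with values in one compact set. They form a \emph{saddle sequence} if for all $\Lambda,\epsilon>0$ the following holds for large $k$: whenever $\varphi$ is convex and $\Lambda$-Lipschitz, each $p\in D$ is joined to $\partial D$ by a path on which $\varphi\circ f_k\ge\varphi(f_k(p))-\epsilon$. We say that the function \emph{drops} by at most $\epsilon$ along the path.

A saddle disc gives a constant saddle sequence. Conversely, a uniform limit of a saddle sequence is a saddle disc: take $\varphi=\dist(\cdot,C)$, and pass to a Hausdorff limit of the paths. The components of a saddle sequence in a product are saddle sequences.

\begin{prop}\label{prop:ext}
Let $f_k$ be a saddle sequence in $M$, and $u\in C(\partial D)$. There are continuous extensions $u_k$ of $u$ to $D$ such that $(u_k,f_k)$ is a saddle sequence in $\R\times M$.
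\end{prop}

\begin{proof}
Choose $\Lambda_k\to\infty$ and $\eta_k\to0$ so that the defining property holds for $f_k$ with constants $2\Lambda_k,\eta_k$. Take triangulations of $D$, with mesh tending to $0$, such that the $f_k$-image of each triangle has diameter at most $\eta_k/\Lambda_k$. Let $\mathcal C$ consist of the functions $\varphi\circ f_k$ with $\varphi$ convex and $\Lambda_k$-Lipschitz. Replacing a path by edges of the triangles it meets, we see that sums of two members of $\mathcal C$ are $3\eta_k$-peakless on the $1$-skeleton.

Lemma \ref{lem:perron} gives $u_k$ on the vertices, and we extend it linearly over the triangles. The $u_k$ are uniformly bounded, since $0\in\mathcal C$. From any point $p$, move to the vertex of its triangle where $\pm u_k$ is largest, and then follow the edge path for $c\pm u_k$. This reaches $\partial D$ with a drop of at most $5\eta_k$ in $c\pm u_k$.

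Let $\Psi$ be convex and $\Lambda$-Lipschitz on $\R\times M$, with $\Lambda\le\Lambda_k$. Put $(s_0,y_0)=(u_k(p),f_k(p))$. Let $\lambda$ be the slope of a supporting line of $\Psi(\cdot,y_0)$ at $s_0$, and define
$$\varphi(y)=\inf_s\,(\Psi(s,y)-\lambda s).$$
Then $\varphi$ is finite, convex and $\Lambda$-Lipschitz, and $\Psi\ge\lambda s+\varphi$ with equality at $(s_0,y_0)$. If $|\lambda|\ge\Lambda/\Lambda_k$, use the path just found for $c=\varphi\circ f_k/|\lambda|$. Along it, $\Psi$ drops by at most $5\Lambda\eta_k$. Otherwise use a path for $\varphi\circ f_k$ alone, along which $\Psi$ drops by at most $\eta_k+2\|u_k\|_\infty\Lambda/\Lambda_k$. Both bounds tend to $0$.

Finally, $u_k\to u$ uniformly on $\partial D$. So uniformly small corrections give the exact boundary values.
\end{proof}

\subsection{Step 2: The limit is a graph}

In this subsection the parameter disc is a compact, strictly convex plane domain $\Omega$; corners are allowed. We consider a saddle sequence $F_k=(\tau_k,f_k):\Omega\to N$ with fixed boundary values
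\begin{equation}\label{eq:bdry}
F_k(b)=(b,c(b)),\qquad b\in\partial\Omega.
\end{equation}

\begin{lem}\label{lem:link}
Given $\epsilon>0$, the following holds for large $k$. If $a_t,b_t$ are loops in $\Omega$ with $|\tau_ka_t-\tau_kb_t|\ge\epsilon$ for all $t$, then $a-b$ and $\tau_ka-\tau_kb$ have the same winding number about $0$.
\end{lem}

\begin{proof}
Let $\theta_t$ be the direction of $\tau_ka_t-\tau_kb_t$, and put
$$\lambda_t=\theta_t\cdot\bigl(\tau_k-\tfrac12(\tau_ka_t+\tau_kb_t)\bigr).$$
Let $z(\theta)$ be the point of $\Omega$ that maximizes $\theta\cdot x$; it depends continuously on $\theta$. For large $k$, a path in $\{\lambda_t>0\}$ joins $a_t$ to $\partial\Omega$. On $\partial\Omega$ this set is an arc containing $z(\theta_t)$, so the path may be continued to that point. Similarly $b_t$ is joined to $z(-\theta_t)$ in $\{\lambda_t<0\}$. Apply Lemma \ref{lem:rot}, noting that $\theta\cdot(z(\theta)-z(-\theta))>0$.
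\end{proof}

\begin{lem}\label{lem:sheet}
Let $O\subset N$ be open and disjoint from the curve \eqref{eq:bdry}, and let $B_k$ be a union of components of $F_k^{-1}(O)$. If $F_k(B_k)$ converges in Hausdorff distance to a compact set $A$, then $A$ is saddle in $O$.
\end{lem}

\begin{proof}
Let $G$ be open with $\overline G\subset O$, and let $P=\lim F_k(p_k)\in A\cap G$, where $p_k\in B_k$. The image of any path from $p_k$ to $\partial\Omega$ must leave $G$, and the path is still in $B_k$ when this first happens. The exit points accumulate in $A\cap\partial G$, so $C=\Conv(A\cap\partial G)$ is nonempty. Choose the paths so that the drop of $\dist(F_k,C)$ tends to $0$. Then $\dist(P,C)=0$.
\end{proof}

\begin{prop}\label{prop:graph}
Every subsequential Hausdorff limit $R$ of $F_k(\Omega)$ is the graph of a continuous map $h:\Omega\to M$ extending $c$, and $x\mapsto(x,h(x))$ is a saddle disc.
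\end{prop}

\begin{proof}
Pass to the subsequence. An upper bound for a convex Lipschitz function on the curve \eqref{eq:bdry} is also an upper bound on $R$. Hence $R\subset\Omega\times M$. By degree, $R$ projects onto $\Omega$. By Lemma \ref{lem:sheet}, $R$ is saddle over the interior of $\Omega$.

For $b\in\partial\Omega$, take an affine function $\ell\ge0$ on $\Omega$ that vanishes only at $b$. Given $\epsilon>0$, we have $|c(b)y|-\mu\ell(x)\le\epsilon$ on the boundary curve for large $\mu$, and hence on $R$. So $(b,c(b))$ is the only point of $R$ over $b$.

It suffices to show that all fibers are single points. For then $h$ is continuous by compactness, and Hausdorff limits of the images of paths show that its graph is a saddle disc.

Suppose some fiber contains two points at distance $4d>0$. For a pair $(P,P')$ write $Z=x-x'$. By compactness there is $m>0$ such that $|yy'|-m|Z|\le d$ for all pairs in $R\times R$ with $x$ or $x'$ on $\partial\Omega$. Apply Lemma \ref{lem:expose} with $\epsilon=d$, and subtract a constant. We obtain a convex Lipschitz function $W$ on $N\times N$ such that
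$$\Phi=W-m|Z|\le0\quad\text{on }R\times R,$$
with equality at exactly one pair $(P_0,P'_0)$. At this pair $|y_0y'_0|-m|Z|\ge3d$. So $x_0,x'_0$ are interior points and $y_0\ne y'_0$.

If $x_0\ne x'_0$, let $e$ be the direction of $x_0-x'_0$. On nearby pairs with $Z$ parallel to $e$, the function $\Phi$ equals the convex function $W-m\,e\cdot Z$. This contradicts Lemma \ref{lem:sync}. So $x_0=x'_0$, and we take this point as origin. The rest of the proof finds a direction $e$ for which the same argument applies.

\smallskip\noindent\emph{Two sheets.}
Take closed balls $Y,Y'$ about $y_0,y'_0$, at positive distance from each other. Choose $r>0$ smaller than their radii and than $\dist(0,\partial\Omega)$. Since the maximum point of $\Phi$ is unique, we may take $r$ so small that, for large $k$,
\begin{equation}\label{eq:local}
(P,P')\in F_k(\Omega)^2,\quad\Phi(P,P')\ge-202mr\quad\Longrightarrow\quad(y,y')\in Y\times Y'.
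\end{equation}
Let $O,O'$ be the open balls of radius $r/10^4$ about $P_0,P'_0$. Choose components $B_k$ of $F_k^{-1}(O)$ and $B'_k$ of $F_k^{-1}(O')$ containing points whose images tend to $P_0$ and $P'_0$. Along a subsequence their images converge to sets $A,A'\subset R$, which are saddle in $O,O'$.

Call a pair in $A\times A'$ \emph{high} if $Z\ne0$ and $W\ge-m|Z|$. Suppose there is a unit vector $e$ such that no high pair has $Z$ in the direction $-e$. Consider $W-m\,e\cdot Z$ on the pairs of $A\times A'$ with $Z=se$. It equals $\Phi$ when $s\ge0$, and is negative when $s<0$. So it has a strict maximum at $(P_0,P'_0)$, again contradicting Lemma \ref{lem:sync}.

Thus high pairs occur in every direction. Take equally spaced unit vectors $e_1,\dots,e_{100}$ in counterclockwise order, and high pairs with $Z=z_je_j$, $z_j>0$. Choose $(p_j,q_j)\in B_k\times B'_k$, depending on $k$, whose images tend to these pairs. From now on $k$ is large, and $Z,W,\Phi$ are evaluated on pairs $(p,q)\in\Omega^2$ by way of $F_k$.

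\smallskip\noindent\emph{Moves.}
Let $\theta$ be a unit vector within $60^\circ$ of $e_j$. At the $j$th high pair, $W+100m\,\theta\cdot Z\ge49mz_j$. Hold either one of $p_j,q_j$ fixed. By the saddle sequence property, the other can be moved to $\partial\Omega$ keeping
$$W+100m\,\theta\cdot Z\ge48mz_j.$$
We stop no later than the first time that $|\tau_k|=r$ at the moving point, and call this a \emph{$\theta$-move}. Since $W\le m|Z|+o(1)$ uniformly, we have $|Z|+100\,\theta\cdot Z\ge47z_j$ during the move. Hence
\begin{equation}\label{eq:move}
|Z|\ge z_j/3,\qquad\angle(Z,\theta)<91^\circ.
\end{equation}
Moreover $\Phi\ge-101m|Z|\ge-202mr$. So by \eqref{eq:local}, $f_k(p)\in Y$ and $f_k(q)\in Y'$ throughout.

\smallskip\noindent\emph{A loop of pairs.}
Join $(p_j,q_j)$ to $(p_{j+1},q_{j+1})$, with indices modulo $100$, in five stages.
\begin{enumerate}
\item[(a)] Move $p$ by an $e_j$-move to a point $p^*$ with $|\tau_kp^*|=r/100$.
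\item[(b)] Move $q$ from $q_j$ to $q_{j+1}$ within $B'_k$.
\end{enumerate}
Put $v=\tau_kp^*-\tau_kp_{j+1}$. By \eqref{eq:move}, $\angle(v,e_{j+1})<96^\circ$. Let $\theta$ bisect this angle.
\begin{enumerate}
\item[(c)] Move $q$ along the path of a $\theta$-move for the pair $(p_{j+1},q_{j+1})$, until $|\tau_kq|=r$.
\item[(d)] Return $p$ to $p_j$ along the path of (a), and then move it to $p_{j+1}$ within $B_k$.
\item[(e)] Return $q$ to $q_{j+1}$ along the path of (c).
\end{enumerate}

In each stage $Z$ avoids the direction $-\theta$, and $|Z|$ has a positive lower bound independent of $k$. In (a) this follows from \eqref{eq:move} and $\angle(e_j,\theta)<52^\circ$. In (b), $Z$ is within $2r/10^4$ of $v$. In (c), $Z=v+Z^*$, where $Z^*$ satisfies \eqref{eq:move}; but every vector $-v-s\theta$ with $s\ge0$ makes an angle of at least $132^\circ$ with $\theta$. In (d), $Z$ is within $r/50$ of the final value of $Z^*$, whose length is nearly $r$. In (e), \eqref{eq:move} applies directly.

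So the change in $\arg Z$ over the five stages is the small angle between its initial and final values. Concatenating over $j$ gives loops $a_t$ in $f_k^{-1}(Y)$ and $b_t$ in $f_k^{-1}(Y')$ for which $\tau_ka-\tau_kb$ has winding number $1$. By Lemma \ref{lem:link}, so does $a-b$.

Since the two loops are disjoint, this number is the winding number of $a$ about $b_0$ plus that of $b$ about $a_0$. The saddle sequence property for $\dist(\cdot,Y)$ joins $b_0$ to $\partial\Omega$ outside $f_k^{-1}(Y)$. So the first summand is $0$. By symmetry so is the second, a contradiction.
\end{proof}

\subsection{Step 3: The extension operator}

\begin{prop}\label{prop:H}
Let $f:D\to M$ be a light saddle disc. There are a continuous surjection $\phi:D\to D$, fixing $\partial D$ and having connected fibers, and a linear extension operator $H:C(\partial D)\to C(D)$, with the following properties.
\begin{enumerate}
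\item[1.] $\min u\le Hu\le\max u$, and $H$ reproduces affine functions.
\item[2.] With $h=f\circ\phi$, every map $(Hu_1,\dots,Hu_n,h)$ is a saddle disc in $\R^n\times M$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $u^1,u^2,\ldots\in C(\partial D)$ with dense linear span, where $u^1,u^2$ are the coordinate functions. Repeated use of Proposition \ref{prop:ext} gives extensions $u^i_k$ such that $(u^1_k,\dots,u^n_k,f)$ is a saddle sequence for every $n$. Put $\tau_k=(u^1_k,u^2_k)$, and apply Proposition \ref{prop:graph} with target $\R^{n-2}\times M$. Along a diagonal subsequence, the images converge to saddle discs $(\bar u^1,\dots,\bar u^n,h)$, where $(\bar u^1,\bar u^2)$ is the identity of $D$.

Set $H(\sum a_iu^i)=\sum a_i\bar u^i$. The saddle property gives $\min u\le Hu\le\max u$. So $H$ is well defined, and extends continuously to $C(\partial D)$. Part 2 follows, since saddle discs are preserved by linear maps of the Euclidean factor and by uniform limits.

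Along a further subsequence, the sets $\{(\tau_kp,p):p\in D\}$ converge to a compact set $\Gamma\subset D\times D$. It projects onto both factors, contains $(b,b)$ for $b\in\partial D$, and satisfies $f(p)=h(x)$ for $(x,p)\in\Gamma$. We show that $\Gamma$ is the graph of a map $\phi$. The argument is an approximate form of the monotonicity theorem in \cite{PS2}.

Extend $\tau_k$ by the identity to the disc of radius $2$; it remains a saddle sequence. Fix a small $\epsilon>0$, and suppose $p,q\in D$ satisfy $|\tau_kp-\tau_kq|\le\epsilon$. We claim that for large $k$ they lie in one component of
$$E=\{z:|\tau_kz-\tau_kp|\le2\epsilon\}.$$
If not, some Jordan curve $\gamma$ in the larger disc misses the compact set $E$ and separates $p$ from $q$. But $\tau_k\gamma$ has the same winding number about $\tau_kp$ as about $\tau_kq$. By Lemma \ref{lem:link}, $\gamma$ has the same winding number about $p$ as about $q$, which is impossible.

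Now let $(x,p),(x,q)\in\Gamma$. Apply the claim to points converging to $p$ and $q$, with $\epsilon\to0$. A Hausdorff limit of the resulting continua is a continuum in $D$, containing $p$ and $q$, on which $f=h(x)$. By lightness, $p=q$. So $\phi$ is well defined and continuous.

Finally, any Hausdorff limit of $\tau_k(D\cap\overline B(p,r))$ is a continuum lying between $\phi^{-1}(B(p,r))$ and $\phi^{-1}(\overline B(p,r))$. Thus $\phi^{-1}(p)$ is a nested intersection of continua.
\end{proof}

\subsection{Step 4: The hemisphere}

For $\theta\in\partial D$, let $u_\theta$ be the arc distance from $\theta$ on $\partial D$. Define
$$U_\theta=Hu_\theta,\qquad\delta(x,x')=\max_\theta|U_\theta(x)-U_\theta(x')|.$$
Fix $\epsilon>0$ and write $a=\pi/2$. On $\partial D$ define
$$s_\theta=u_\theta-a,\qquad\omega_\theta=\pm\bigl(e^{a/\epsilon}-e^{|s_\theta|/\epsilon}\bigr),$$
with the plus sign on the semicircle running counterclockwise from $\theta$. Then $\beta_\theta=(s_\theta,\omega_\theta)$ maps $\partial D$ homeomorphically onto the boundary of a strictly convex lens $\Omega$. The function $\omega_\theta$ depends continuously on $\theta$, and $\omega_{-\theta}=-\omega_\theta$.

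The lens is chosen to have barriers of horizontal slope one.

\begin{lem}\label{lem:barrier}
For each $b\in\partial D$ there is an affine function $\ell$ on $\R^2$, with $\ell(\beta_\theta(b))=0$ and $\partial\ell/\partial x_1=\pm1$, such that $u_b\le\ell\circ\beta_\theta+\epsilon$ on $\partial D$.
\end{lem}

\begin{proof}
Write $\beta_\theta(b)=(s_0,\omega_0)$. By symmetry assume $s_0,\omega_0\ge0$, and put
$$\ell(s,\omega)=\epsilon e^{-s_0/\epsilon}(\omega_0-\omega)-(s-s_0).$$
We use the inequality $\epsilon(e^{\Delta/\epsilon}-1)\ge\max(2\Delta,0)-\epsilon$. On the upper arc, $\omega_0-\omega\ge e^{s/\epsilon}-e^{s_0/\epsilon}$, so $\ell\ge|s-s_0|-\epsilon$. On the lower arc, $\omega_0-\omega\ge e^{a/\epsilon}-e^{s_0/\epsilon}$, so $\ell\ge(a-s_0)+(a-s)-\epsilon$. In each case the bound is the length of an arc from $b$ to the given point, minus $\epsilon$.
\end{proof}

\begin{lem}\label{lem:horiz}
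Let $g$ be the map $h$ or one of the functions $U_{\theta'}$. If $\xi,\xi'\in D$ satisfy $H\omega_\theta(\xi)=H\omega_\theta(\xi')$, then
$$|g(\xi)g(\xi')|\le|U_\theta(\xi)-U_\theta(\xi')|+\epsilon.$$
\end{lem}

\begin{proof}
In either case $g$ is $1$-Lipschitz on $\partial D$ for the arc distance, and $(H\beta_\theta,g)$ is a saddle disc. Identify $D$ with $\Omega$ by a homeomorphism extending $\beta_\theta$. By Proposition \ref{prop:graph} and Lemma \ref{lem:sheet} for a constant sequence, the image $R$ of this disc is a graph over $\Omega$, and is saddle over the interior. We must show that
$$\Phi=|yy'|-|x_1-x'_1|\le\epsilon\quad\text{on}\quad S=\{(P,P')\in R\times R:x_2=x'_2\}.$$

If $x=x'$, then $\Phi=0$. Suppose $x=\beta_\theta(b)$ is a boundary point, and take $\ell$ from Lemma \ref{lem:barrier}. The convex function $|g(b)y'|-\ell(x')$ of $P'$ is at most $\epsilon$ on the boundary curve, hence on $R$. When $x_2=x'_2$ we have $\ell(x')\le|x_1-x'_1|$, so $\Phi\le\epsilon$. The same holds if $x'$ is a boundary point.

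Suppose $\max_S\Phi>\epsilon$. Lemma \ref{lem:expose} gives a convex $\psi$ such that $\Phi+\psi$ has a unique maximum point, at which $\Phi>\epsilon$. There $x$ and $x'$ are distinct interior points. So $|x_1-x'_1|$ is affine nearby, and $\Phi+\psi$ agrees nearby with a convex function. This contradicts Lemma \ref{lem:sync}.
\end{proof}

We can now complete the proof of Theorem \ref{thm:maj}. The function $\delta$ is a continuous pseudometric. Since
$$\int_{\partial D}u_\theta(b)\,\theta\,|d\theta|=-4b$$
and $H$ reproduces affine functions, the $U_\theta$ separate points. So $\delta$ is a metric inducing the topology of $D$.

For $b\in\partial D$ we have $|u_\theta-u_\theta(b)|\le u_b$, with equality when $\theta=b$. Applying $H$ gives
\begin{equation}\label{eq:dist}
\delta(b,x)=U_b(x).
\end{equation}
Hence $\delta$ is the arc distance on $\partial D$, and \eqref{eq:hemi} follows from $u_\theta+u_{-\theta}=\pi$.

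Let $x,x'\in D$ and $\epsilon>0$. The function $\theta\mapsto H\omega_\theta(x)-H\omega_\theta(x')$ is continuous and odd, so it vanishes at some $\theta$. Lemma \ref{lem:horiz} gives $|h(x)h(x')|\le\delta(x,x')+\epsilon$. Since $H\beta_\theta$ maps $D$ onto the lens, some $x''$ is sent to the midpoint of $H\beta_\theta(x)$ and $H\beta_\theta(x')$. Applying Lemma \ref{lem:horiz} to all the $U_{\theta'}$, we get
$$\max\{\delta(x,x''),\delta(x'',x')\}\le\tfrac12\delta(x,x')+\epsilon.$$

Let $\epsilon\to0$. The compact space $\Sigma=(D,\delta)$ has midpoints, so it is geodesic, and is a hemisphere. Also $h:\Sigma\to M$ is distance-nonincreasing. Therefore $\phi$ carries each geodesic of $\Sigma$ to a path whose $f$-image is no longer, and $d_f(\phi x,\phi x')\le\delta(x,x')$. \qed

\section{Cut points}
\label{sec:cut}

\subsection{Lunes}

Let $f$ be as in Theorem \ref{thm:cut}. By lightness and compactness, a continuum with small $f$-image is small. So the identity $X_f\to D$ is continuous. Lightness also allows the boundary to be parametrized by arclength. By Theorem \ref{thm:maj}, $X_f$ is compact. Hence it is homeomorphic to $D$, and as a compact length space it is geodesic. In this section all geodesics are minimizing.

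A \emph{lune} is a closed Jordan domain bounded by two geodesics with common endpoints $a',b'$. The restriction of $f$ to a lune is a light saddle disc, and $a',b'$ bisect its boundary. By Theorem \ref{thm:maj} and \eqref{eq:hemi}, every point $p$ of the lune satisfies
\begin{equation}\label{eq:lune}
d_f(a',p)+d_f(p,b')=d_f(a',b').
\end{equation}

\subsection{Proof of Theorem \ref{thm:cut}.1}

Given $a,p\in X_f$, it suffices to find $b\in\partial D$ with $d_f(a,b)=d_f(a,p)+d_f(p,b)$, since we may then repeat the argument at the other end. Suppose there is none. Then $p$ is an interior point, and no geodesic from $a$ to $\partial D$ passes through $p$.

Consider the change of argument about $p$ along a geodesic from $a$ to $b\in\partial D$. If it depended only on $b$, it would be continuous in $b$, by compactness of the set of geodesics. This would give a continuous branch of $\arg(b-p)$ on $\partial D$. So there are two geodesics from $a$ to some $b$ that form a loop with nonzero winding number about $p$.

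Parametrized by arclength, these geodesics meet only at equal parameter values. Each maximal interval on which they differ determines a lune. All but finitely many of the lunes are small compared with the distance from the loop to $p$, and these can be collapsed without crossing $p$. So one of the lunes contains $p$. By \eqref{eq:lune}, a geodesic from $a$ to $b$ passes through $p$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:cut}.2}

Fix $p,q$, and let $w=d_f(p,\cdot)-d_f(q,\cdot)$. By Part 1, the maximum and minimum of $w$ on $\partial D$ are $\pm d_f(p,q)$.

The function $w$ is nondecreasing along geodesics toward $q$, and nonincreasing along geodesics toward $p$. So for each $c$, the sets $\{w>c\}$ and $\{w<c\}$ are path connected. Being disjoint, they cannot contain four boundary points in alternating order. Therefore $w$ is monotone on both arcs of $\partial D$ between a maximum point and a minimum point, and its total variation on $\partial D$ is $4d_f(p,q)$.

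With $b(s)$ the arclength parametrization of the boundary, the functions $d_f(p,b(s))$ are Lipschitz in $s$. Hence
$$p\longmapsto\frac14\,\frac{d}{ds}\,d_f(p,b(s))$$
is an isometric embedding in $L^1$. \qed

\section{Lipschitz and area bounds}
\label{sec:area}

By Step 4, it is enough to estimate the scalar functions $U_\theta$. The following is an interior version of Rad\'o's gradient bound for saddle graphs (compare \cite[Ch.~12]{GT}).

\begin{prop}\label{prop:rado}
Suppose the graph of $u:D\to\R$ is a saddle disc, and $u$ is $1$-Lipschitz on $\partial D$ for the arc distance. Then $u$ is $8(1+\pi)$-Lipschitz on the round hemisphere.
\end{prop}

\begin{proof}
First we show $|u(x)-u(0)|\le8|x|$. Normalize $u(0)=0$, and suppose for instance that $u(x)>8|x|$. The oscillation of $u$ is at most $\pi$, so $|x|<\pi/8$. For $\theta\in\partial D$ put
$$\lambda_\theta(z)=\theta\cdot(z-x/2)+\tfrac18\bigl(u(z)-u(x)/2\bigr).$$
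Then $\lambda_\theta(x)>0>\lambda_\theta(0)$. On $\partial D$, with angle $t$ measured from $\theta$, the difference $\lambda_\theta-\cos t$ is $\frac18$-Lipschitz and has absolute value less than $3/5$. Where $|\cos t|\le3/5$ we have $|\sin t|\ge4/5$. So $\lambda_\theta$ is positive on a single arc, containing $\theta$, and negative on a single arc, containing $-\theta$. By the saddle property, Lemma \ref{lem:rot} applies. It says that the constant loop $x$ and the loop $2\theta$ have the same winding number, which is false.

For a general interior point, rotate it to $x_0=(r,0)$, and put $\sigma=\sqrt{1-r^2}$. Define a projective automorphism $T$ of $D$, and a function $\tilde u$, by
$$Tx=\frac{(x_1-r,\ \sigma x_2)}{1-rx_1},\qquad\tilde u(Tx)=\frac{u(x)-u(x_0)}{1-rx_1}.$$
The graph of $\tilde u$ is saddle, since its sections by halfspaces correspond to those of $u$.

Let $b=e^{it}$ and $q=1-r\cos t$. The inequality $|u(x)-u(b)|\le\frac\pi2\sqrt{2-2b\cdot x}$ holds on $\partial D$, and its right side is concave in $x$. So it holds on $D$, and $|u(b)-u(x_0)|\le\frac\pi2\sqrt{2q}$. Also $|r\sin t|\le\sqrt{2q}$, and $T$ has speed $\sigma/q$ along $\partial D$. Thus the derivative of $\tilde u$ along $\partial D$ has absolute value
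$$\frac1\sigma\left|\frac{du}{dt}-\frac{(u(b)-u(x_0))\,r\sin t}{q}\right|\le\frac{1+\pi}{\sigma}.$$
By the first paragraph, $|u(x)-u(x_0)|\le8(1+\pi)\sigma^{-1}(1-rx_1)|Tx|$. Writing $x=x_0+v$, this reads
$$|u(x_0+v)-u(x_0)|\le8(1+\pi)\sqrt{v_1^2/\sigma^2+v_2^2}.$$
The square root is the round norm of $v$ at $x_0$. So the pointwise Lipschitz constant is at most $8(1+\pi)$ throughout the interior, and the proposition follows by continuity.
\end{proof}

Since $8(1+\pi)<34$, the metric $\delta$ is at most $34$ times the round metric. Together with Proposition \ref{prop:H}, this proves Theorem \ref{thm:lip}.1.

\begin{proof}[Proof of Theorem \ref{thm:lip}.2]
Distance-nonincreasing maps do not increase Holmes--Thompson area, so it suffices to bound the area of $\Sigma$. We use Ivanov's method of cyclically ordered differentials \cite{I}.

Let $\theta$ range over the points of $\partial D$ whose angle is a dyadic multiple of $\pi$. At almost every $x$, the metric differential of $\delta$ is $\sup_\theta|dU_\theta|$ \cite{AK}. Since $dU_{-\theta}=-dU_\theta$, its dual unit ball $B^*_x$ is the closed convex hull of the covectors $dU_\theta(x)$. The area of $\Sigma$ is $\pi^{-1}\int_D|B^*_x|\,dx$, where $|\cdot|$ is Lebesgue measure.

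Take $n$ equally spaced points $\theta_1,\dots,\theta_n$ of this set in counterclockwise order, where $n\ge4$ is a power of $2$. Write $U_i=U_{\theta_i}$, and let $x$ be an interior point where all $U_i$ are differentiable. We claim that for $i<j<k$ the triangle $dU_i,dU_j,dU_k$ is degenerate or positively oriented.

Suppose it is nondegenerate. Let $V_i$ be the open set where $U_i-U_i(x)$ is strictly the smallest of the three such functions, and define $V_j,V_k$ likewise. Each of these disjoint sets contains a short straight segment issuing from $x$, apart from $x$ itself. The cyclic order of the three segments is the orientation of the triangle. By \eqref{eq:dist}, a geodesic from a point of $V_i$ to $\theta_i$ remains in $V_i$. So the three segments continue as disjoint paths, avoiding $x$, to $\theta_i,\theta_j,\theta_k$. Their cyclic order is therefore counterclockwise, proving the claim.

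It follows that the convex hull of $dU_1,\dots,dU_n$ has area at most the coefficient of $\frac12\sum dU_i\wedge dU_{i+1}$. Indeed, the corresponding sum over the extreme points equals the area, and inserting another point adds the nonnegative area of a triangle.

Put $\Delta=2\pi/n$. On $\partial D$, the pair $(U_i,U_{i+1})$ traces a rectangle with sides $\sqrt2\,\Delta$ and $\sqrt2\,(\pi-\Delta)$. The $U_i$ are Lipschitz on the round hemisphere, so Stokes' theorem gives
$$\frac12\sum_i\int_DdU_i\wedge dU_{i+1}=n\Delta(\pi-\Delta)<2\pi^2.$$
Letting $n\to\infty$, monotone convergence shows that $\Sigma$ has area at most $2\pi$.
\end{proof}

\begin{proof}[Proof for Example \ref{ex:round}]
Send $x\in D$ to the function $\theta\mapsto\arccos(x\cdot\theta)$, its round distance from the points of the equator. This is an isometric embedding in $C(\partial D)$, since every great circle arc extends to the equator. For each $\theta$, the function $u=\arccos(x\cdot\theta)$ satisfies the same equation
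$$\sum_{i,j}(\delta_{ij}-x_ix_j)\,\partial_i\partial_ju-\sum_ix_i\,\partial_iu=0,$$
which is elliptic in the open disc. So does the integral of these functions against any signed measure in $\theta$. By the maximum principle, no closed hyperplane cuts off a hat, and the disc is saddle. Its boundary length and its area both equal $2\pi$.
\end{proof}

\begin{rem}
In the same way, every hemisphere constructed in Step 4 is itself a saddle disc. The map $x\mapsto(U_\theta(x))_\theta$ embeds it isometrically in $C(\partial D)$, and continuous linear functionals restrict to functions of the form $Hu$. Thus every light saddle disc with rectifiable boundary in a Busemann space is majorized by a saddle disc in this one Banach space.
\end{rem}

\end{document}
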